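\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[left=3cm,right=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cO}{\mathfrak{o}}
\newcommand{\OD}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[Representation growth depends on the characteristic]{Representation Growth of Semisimple Groups\\ depends on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
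\keywords{Representation growth, abscissa of convergence, positive characteristic, symplectic groups, division algebras, arithmetic groups}
\subjclass[2020]{20C15, 20G25, 20F69, 11M41, 22E50}

\begin{document}

\begin{abstract}
We show that the abscissa of convergence of the representation zeta function of a simply connected simple group over a compact discrete valuation ring can depend on the characteristic of the ring. It equals $1/2$ for $\Sp_4(\Z_2)$ and is at least $7/10$ for $\Sp_4(\F_2[[t]])$. For every prime $p$, we give infinitely many inner forms of special linear groups whose abscissa is strictly larger in characteristic $p$ than in characteristic zero. The same happens for arithmetic groups: the abscissa equals $3/4$ for $\Sp_4(\Z)$ and is at least $4/5$ for $\Sp_4(\F_2[t])$. Thus the root system, which determines the abscissa over number fields, does not determine it over global fields.
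\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\cO$ is a compact discrete valuation ring with fraction field $F$, maximal ideal $\fp=\pi\cO$ and residue field $\F_q$ of characteristic $p$. We write $\cO_r=\cO/\fp^r$. For a group $G$, let $R_T(G)$ be the number of inequivalent irreducible complex representations of dimension at most $T$. Representations of profinite groups are assumed continuous. The {\it representation zeta function} of $G$ and its {\it abscissa of convergence} are
\[
\zeta_G(s)=\sum_{\rho\in\mathrm{Irr}(G)}\dim(\rho)^{-s},\qquad
\alpha(G)=\limsup_{T\to\infty}\frac{\log R_T(G)}{\log T}\in[0,\infty].
\]
So $\alpha(G)$ is the degree of representation growth of $G$. Its study for arithmetic groups and their completions goes back to Lubotzky--Martin~\cite{LM} and Larsen--Lubotzky~\cite{LL}.

This article concerns the following question. If $\mathbf G$ is a simply connected simple group, is $\alpha(\mathbf G(\cO))$ the same in equal and in mixed characteristic? In the cases computed so far, it is. For odd $p$, Jaikin-Zapirain~\cite{Jai} showed that the whole zeta function of $\SL_2(\cO)$ depends only on $q$. Onn--Prasad--Singla~\cite{OPS}, extending Avni--Klopsch--Onn--Voll~\cite{AKOV2}, proved this for $\SL_3$ and $\mathrm{SU}_3$ when $p>3$. Hadas~\cite{Had} proved a corresponding statement for congruence quotients of fixed level when $p$ is large.

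For small primes the zeta functions themselves can differ. Hassain--Singla~\cite{HS} proved that $\SL_2(\Z/2^{2r}\Z)$ and $\SL_2(\F_2[t]/(t^{2r}))$ have different character degrees for $r>1$, and Ronen~\cite{Ron} found further such pairs. Yet the abscissa is unaffected in the example of \cite{HS}. Improving an estimate of H\"as\"a--Stasinski~\cite{HaSt}, the main theorem of \cite{HS} gives $\alpha(\SL_2(\cO))=1$ in characteristic two, as in every other characteristic.

We show that the answer to the question is negative, already for the next symplectic group after $\SL_2=\Sp_2$.

\begin{thm}\label{thm:sp4}
Let $\cO$ be a compact discrete valuation ring.
\begin{enumerate}
\item If $\Char(\cO)=0$, then $\alpha(\Sp_4(\cO))=1/2$.
\item If $\Char(\cO)=2$, then $\alpha(\Sp_4(\cO))\geq 7/10$.
\end{enumerate}
\end{thm}

This is not a peculiarity of the prime two. Let $D$ be a central division algebra of degree $m$ over $F$, with maximal order $\OD$. The group $\SL_2(D)$ of matrices of reduced norm one is an inner form of $\SL_{2m}$, and $\SL_2(\OD)$ is a maximal compact subgroup.

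\begin{thm}\label{thm:sl2D}
Let $m\geq 8$.
\begin{enumerate}
\item If $\Char(F)=0$, then $\alpha(\SL_2(\OD))=\dfrac{m^2}{4m^2-1}$.
\item If $\Char(F)=p$, let $p^a$ be the largest power of $p$ dividing $2m$, and put $\delta=1-p^{-a}$. Then
\[
\alpha(\SL_2(\OD))\geq\frac{m^2+2\delta}{4m^2-1-\delta}.
\]
\end{enumerate}
Hence the abscissa is strictly larger in characteristic $p$ whenever $p$ divides $2m$.
\end{thm}

These inequalities also separate the finite quotients.

\begin{corollary}\label{cor:algebras}
For all sufficiently large $r$, the algebras $\mathbb C[\Sp_4(\Z/2^r\Z)]$ and $\mathbb C[\Sp_4(\F_2[t]/(t^r))]$ are not isomorphic. The same holds for the congruence quotients of two groups $\SL_2(\OD)$ of characteristics $0$ and $p$, if $m\geq8$ and $p\mid 2m$.
\end{corollary}

We next turn to arithmetic groups. Over number fields, Avni--Klopsch--Onn--Voll~\cite[Theorem~1.1]{AKOV3} proved that the abscissa of a simply connected absolutely almost simple arithmetic group with finite congruence kernel depends only on the absolute root system. In type $A_2$, the same value occurs over function fields of characteristic greater than three~\cite{OPS}. The theorem of \cite{AKOV3} does not extend to all global fields.

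\begin{thm}\label{thm:global}
Let $O_S$ be the ring of $S$-integers of a global field $k$, where $S$ is a non-empty finite set of places containing the Archimedean ones.
\begin{enumerate}
\item If $\Char(k)=0$, then $\alpha(\Sp_4(O_S))=3/4$.
\item If $\Char(k)=2$, then $\alpha(\Sp_4(O_S))\geq 4/5$.
\end{enumerate}
\end{thm}

The lower bounds come from one explicit construction, given in Section~\ref{sec:induced}. To compare them with characteristic zero we need sharp upper bounds there. Exact abscissae have been published for a few groups, among them $\SL_3(\cO)$ and $\SL_4(\cO)$, see \cite{AKOV1} and Zordan~\cite{Zor}, but we know of no reference for the groups above. The general bounds of Aizenbud--Avni~\cite{AA} are too large for our purpose. We therefore prove the characteristic zero statements in full, in Sections~\ref{sec:sp4}--\ref{sec:global}. Section~\ref{sec:examples} contains examples and explains why no difference appears for $\SL_2(\cO)$.

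We do not determine the exact abscissae in positive characteristic. We also leave open whether the characteristic affects the abscissa of the split groups $\SL_n(\cO)$.

\section{Basic framework and outline of ideas}\label{sec:framework}

We normalize $|\pi|=q^{-1}$. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if also $g\ll f$. The number of conjugacy classes of a finite group $G$ is $\mathrm k(G)$.

\subsection{Lower bounds}
Let $H$ be a subgroup of a group $K$, and let $\chi,\chi'$ be one-dimensional representations of $H$. An element $g\in K$ {\it intertwines} $\chi$ and $\chi'$ if $\chi(h)=\chi'(g^{-1}hg)$ for all $h\in H\cap gHg^{-1}$.

\begin{lemma}\label{lem:count}
Let $K,K'$ be compact open subgroups of a topological group, with
\[
[K:K\cap K']=[K':K\cap K']=I.
\]
Let $H\subseteq K\cap K'$ be an open normal subgroup of $K'$, of index $T$ in $K'$. Let $\Omega$ be a finite set of one-dimensional representations of $H$. Suppose that every $g\in K$ which intertwines two members of $\Omega$ lies in $K'$. Then the representations $\mathrm{Ind}_H^K\chi$, $\chi\in\Omega$, have together at least $|\Omega|I/T$ inequivalent irreducible constituents. All of these have dimension at most $T$.
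\end{lemma}

\begin{proof}
We have $[K:H]=T$, which gives the last assertion. Choose an irreducible constituent $\rho_\chi$ of each $\mathrm{Ind}_H^K\chi$. If $\rho_\chi\cong\rho_{\chi'}$, then by Mackey's formula some $g\in K$ intertwines $\chi$ and $\chi'$. It lies in $K\cap K'$, so it normalizes $H$ and conjugates $\chi$ to $\chi'$. Hence the fibres of $\chi\mapsto\rho_\chi$ have at most $[K\cap K':H]=T/I$ elements.
\end{proof}

We take for $K$ and $K'$ the stabilizers of two lattices at distance $b$. The group $H$ is the $b$-th congruence subgroup of $K'$, or a slight enlargement of it. That congruence subgroup always has an abelian quotient of order about $T$, and from it the lemma produces about $I$ representations. In positive characteristic $H$ can have an exponentially larger abelian quotient. For $\Sp_4$ this comes from the additivity of squaring. For $\SL_2(D)$ it comes from the many $p$-th roots of unity in $\cO_b$. The outcome is the following.

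\begin{thm}\label{thm:lower}
Let $b\geq1$.
\begin{enumerate}
\item If $\Char(\cO)=2$, then $\Sp_4(\cO_{4b})$ has at least $q^{7b}/4$ irreducible representations of dimension at most $q^{10b}$.
\item Let $D$ have degree $m$ over $F$, of any characteristic. Let $z_b$ be the number of $z\in(1+\fp)/(1+\fp^b)$ with $z^{2m}=1$. There is $C>0$, depending only on $D$, such that
\[
R_T(\SL_2(\OD))\geq \frac{z_b^2\,q^{bm^2}}{2C}\qquad\text{for}\quad T=\frac{C\,q^{b(4m^2-1)}}{z_b}.
\]
\end{enumerate}
\end{thm}

\subsection{Upper bounds}\label{subsec:orbit}
Let $\Char(F)=0$. Let $\fg$ be the Lie algebra of a semisimple $F$-group $\mathbf G$, with a non-degenerate invariant symmetric form $\langle\,,\rangle$. For $X\in\fg$ and an $\cO$-lattice $M\subset\fg$, put
\[
M^\perp=\{Y\in\fg\mid\langle X,[Y,M]\rangle\subseteq\cO\},\qquad N(X,M)=[M:M\cap M^\perp].
\]
Then $N(X,M)$ is the largest absolute value of a minor, the empty minor included, of the Gram matrix of the alternating form $\langle X,[\cdot,\cdot]\rangle$ in a basis of $M$. So changing $M$ changes $N(X,M)$ by a factor bounded independently of $X$. We fix a lattice $\Lambda$, give it volume one, write $|X|$ for the norm with unit ball $\Lambda$, and put $N(X)=N(X,\Lambda)$.

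We use the Kirillov orbit method, see Howe~\cite{How}, Jaikin-Zapirain~\cite[Section~2]{Jai} and Gonz\'alez-S\'anchez~\cite{GS}. Let $M=\pi^c\Lambda$ with $c$ large, and let $U=\exp(M)$. The irreducible representations of $U$ correspond bijectively to the $U$-orbits in the Pontryagin dual of $M$. Identify this dual with a quotient of $\fg$ using $\langle\,,\rangle$. The orbit of $X$ then has $N(X,M)$ elements, and the corresponding representation has dimension $N(X,M)^{1/2}$. For $p\geq5$ this also holds for the first congruence subgroup of $\Sp_4(\Z_p)$, and the bijection is $\Sp_4(\Z_p)$-equivariant.

The abscissa is unchanged on passing to a subgroup of finite index~\cite[Lemma~2.2]{LM}. Hence every compact open subgroup $K$ of $\mathbf G(F)$ satisfies
\begin{equation}\label{eq:orbit}
\alpha(K)=\inf\Big\{s\ \Big|\ \int_{\fg}N(X)^{-1-s/2}\,dX<\infty\Big\}.
\end{equation}
For $\Sp_4$ we estimate this integral by measuring how often $X$ is close to an irregular element. For $\SL_2(D)$ we reverse the construction of Theorem~\ref{thm:lower}: either $X$ almost commutes with a non-central semisimple element, or it can be made smaller by changing the lattice.

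\section{Construction of representations of small dimension}\label{sec:induced}

In this section we prove Theorem~\ref{thm:lower}. Intertwining is ruled out by restriction to root subgroups, as in constructions of supercuspidal representations, compare Carayol~\cite{Car}.

\subsection{The group $\Sp_4$ in characteristic two}\label{subsec:sp4lower}
Let $\Char(\cO)=2$. Let $(V,\omega)$ be a symplectic space over $F$ with symplectic basis $e_1,e_2,f_1,f_2$. Put
\[
W=\cO e_1\oplus\cO e_2,\quad W'=\cO f_1\oplus\cO f_2,\quad L'=W\oplus W',\quad L=W\oplus\pi^bW'.
\]
Let $K$ and $K'$ be the stabilizers of $L$ and $L'$ in $\Sp(V)$. The similitude $e_i\mapsto\pi^bf_i$, $f_i\mapsto e_i$ maps $L'$ to $L$ and $L$ to $\pi^bL'$, so it interchanges $K$ and $K'$. Thus both groups are isomorphic to $\Sp_4(\cO)$, and the two indices in Lemma~\ref{lem:count} agree. The group $K\cap K'$ consists of the elements of $K'$ whose lower left block is divisible by $\pi^b$. Therefore $I\geq q^{3b}$.

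Let $K'_j$ be the $j$-th congruence subgroup of $K'$, and put $H=K'_b$. Since $\pi^bL'\subseteq L\subseteq L'$, we have $H\subseteq K$. Also $T=[K':H]\leq q^{10b}$.

Consider the quadratic form $Q(\sum x_ie_i+y_if_i)=x_1y_1+x_2y_2$, whose polar form is $\omega$. For $g\in\Sp(V)$ put
\[
\phi_g(x)=Q(gx)+Q(x).
\]
This is the classical $1$-cocycle of a symplectic group in characteristic two, see Pollatsek~\cite{Pol}. The polar form of $\phi_g$ vanishes. Hence
\begin{equation}\label{eq:cocycle}
\phi_g(x+\lambda y)=\phi_g(x)+\lambda^2\phi_g(y),\qquad \phi_{gh}(x)=\phi_g(hx)+\phi_h(x).
\end{equation}
For the transvection $\tau_v(c):x\mapsto x+c\,\omega(x,v)v$ we have
\begin{equation}\label{eq:transvection}
\phi_{\tau_v(c)}(x)=\big(c+c^2Q(v)\big)\,\omega(x,v)^2.
\end{equation}

\begin{lemma}\label{lem:abelian}
The set $H_0=\{g\in K'_{2b}\mid\phi_g(L')\subseteq\fp^{3b}\}$ is a normal subgroup of $H$ containing $K'_{3b}$. The quotient $H/H_0$ is abelian of order $q^{14b}$.
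\end{lemma}

\begin{proof}
If $g\in K'_j$, then $\phi_g(L')\subseteq\fp^j$. In particular $K'_{3b}\subseteq H_0$. Let $g,h\in H$ and $x\in L'$, and write $hx=x+\pi^by$ with $y\in L'$. By \eqref{eq:cocycle},
\[
\phi_{gh}(x)=\phi_g(x)+\pi^{2b}\phi_g(y)+\phi_h(x)\equiv\phi_g(x)+\phi_h(x)\pmod{\fp^{3b}}.
\]
So evaluating $\phi_g$ on the four basis vectors defines a homomorphism $\Phi:H\to(\fp^b/\fp^{3b})^4$, and $H_0=K'_{2b}\cap\ker\Phi$. The group $H/K'_{2b}$ is abelian of order $q^{10b}$. Taking for $v$ a basis vector and $c\in\fp^{2b}$ in \eqref{eq:transvection}, we see that $\Phi(K'_{2b})=(\fp^{2b}/\fp^{3b})^4$. This has order $q^{4b}$.
\end{proof}

Let $v\in W+\pi L'$ with $v\notin\pi L'$. Since $3b-2\geq b$, the group $\{\tau_v(c)\mid c\in\fp^{3b-2}\}$ lies in $H$. Let $U_v$ be its image in $H/H_0$. For $c\in\fp^{3b-2}$ we have $c^2Q(v)\in\fp^{6b-3}\subseteq\fp^{3b}$, so that
\[
\phi_{\tau_v(c)}(x)\equiv c\,\omega(x,v)^2\pmod{\fp^{3b}}\qquad(x\in L').
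\]
It follows that $|U_v|=q^2$. Now change $v$ by an element of $\pi L'$. This changes $\omega(x,v)^2$ by an element of $\fp^2$. It changes the entries of $\tau_v(c)$ by elements of $\fp^{3b-1}\subseteq\fp^{2b}$. So it does not change $U_v$, and neither does multiplying $v$ by a unit. Hence there are at most $q+1$ groups $U_v$.

Let $\Omega$ be the set of characters of $H/H_0$ which are non-trivial on every $U_v$. Then
\[
|\Omega|\geq\Big(1-\frac{q+1}{q^2}\Big)q^{14b}\geq\frac{q^{14b}}4.
\]

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}(1)}]
Suppose that $g\in K\setminus K'$ intertwines $\chi,\chi'\in\Omega$. The lattices $gL'$ and $L'$ are distinct and have the same volume. So there is $u\in gL'\setminus L'$ with $v=\pi u\in L'$. Since $g\in K$,
\[
gL'\subseteq\pi^{-b}L=\pi^{-b}W\oplus W'.
\]
Hence $v\in W+\pi L'$ and $v\notin\pi L'$. For $c\in\fp^{3b-2}$ we have
\[
g^{-1}\tau_v(c)g=\tau_{g^{-1}u}(\pi^2c)\in K'_{3b}\subseteq H_0.
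\]
Therefore $\chi$ is trivial on $U_v$, a contradiction.

Lemma~\ref{lem:count} now gives at least $\frac14q^{14b+3b-10b}$ irreducible representations of $K$ of dimension at most $q^{10b}$. They are trivial on the congruence subgroup of level $4b$ of $K$, because that subgroup is normal in $K$ and contained in $K'_{3b}$.
\end{proof}

\subsection{The groups $\SL_2(\OD)$}
Let $\varpi$ be a uniformizer of $\OD$ and put $n=2m$. In the right $D$-space with basis $e_1,e_2$ consider the lattices
\[
L'=e_1\OD\oplus e_2\OD,\qquad L=e_1\OD\oplus e_2\pi^b\OD,
\]
with stabilizers $K'=\SL_2(\OD)$ and $K$ in $\SL_2(D)$. The element $e_1\mapsto e_2\pi^b$, $e_2\mapsto e_1$ of $\GL_2(D)$ interchanges $K$ and $K'$. As before, the two indices agree, and $I\geq|\OD/\pi^b\OD|=q^{bm^2}$.

Put $K'_j=K'\cap(1+\pi^jM_2(\OD))$. For $j\geq1$ the reduced norm maps $1+\pi^jM_2(\OD)$ onto $1+\fp^j$. Surjectivity is seen on an unramified maximal subfield. Hence $[K'_j:K'_{j+1}]=q^{n^2-1}$, and $[K':K'_b]=Cq^{b(n^2-1)}$ with $C$ independent of $b$. Define
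\[
H=K'\cap(1+\fp)\big(1+\pi^bM_2(\OD)\big).
\]
This group is normal in $K'$ and stabilizes $L$. A scalar $z$ has reduced norm $z^n$, so $[H:K'_b]=z_b$. Thus $T=[K':H]=Cq^{b(n^2-1)}/z_b$, and $H/K'_{2b}$ is abelian of order $z_bq^{b(n^2-1)}$.

Let $U_0\subseteq H$ be the group of matrices $\left[\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right]$ with $c\in\pi^{2b}\varpi^{-1}\OD$. Let $\Omega$ be the set of characters of $H/K'_{2b}$ which are non-trivial on $U_0$. Then $|\Omega|\geq\frac12z_bq^{b(n^2-1)}$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}(2)}]
Suppose that $g\in K\setminus K'$ intertwines $\chi,\chi'\in\Omega$. Since $g$ preserves volume, the elementary divisor theorem gives a basis $v_1,v_2$ of $L'$ and $j\geq1$ with
\[
gL'=v_1\varpi^{-j}\OD\oplus v_2\varpi^j\OD.
\]
From $gL'\subseteq\pi^{-b}L$ we obtain $v_1\in e_1\OD\oplus e_2\varpi\OD$. So the matrix $h\in\GL_2(\OD)$ with columns $v_1,v_2$ is upper triangular modulo $\varpi$. Consequently $hU_0h^{-1}$ and $U_0$ have the same image in $H/K'_{2b}$.

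If $u\in hU_0h^{-1}$, then $u-1$ kills $v_1$ and maps $v_2\varpi^j$ into $v_1\pi^{2b}\OD\subseteq\pi^{2b}gL'$. Thus $g^{-1}ug\in K'_{2b}$, and $\chi(u)=1$. This contradicts $\chi\in\Omega$. The result follows from Lemma~\ref{lem:count}.
\end{proof}

\section{Representation growth of $\Sp_4(\cO)$}\label{sec:sp4}

In this section we prove Theorem~\ref{thm:sp4}. Until its final proof, $\Char(F)=0$. Let $\fg=\mathfrak{sp}_4(F)$, $\Lambda=\mathfrak{sp}_4(\cO)$ and $\langle X,Y\rangle=\mathrm{trace}(XY)$. Put $\Lambda^*=\Lambda\setminus\pi\Lambda$. Form the Gram matrix of $\langle X,[\cdot,\cdot]\rangle$ in a basis of $\mathfrak{sp}_4(\Z)$, and let $P(X)$ be the largest absolute value of its $8\times8$ principal Pfaffians. Then
\begin{equation}\label{eq:NP}
N(X)\geq P(X)^2,\qquad P(\lambda X)=|\lambda|^4P(X).
\end{equation}

\begin{proposition}\label{prop:irregular}
For every $e\geq0$, the set $\{X\in\Lambda^*\mid P(X)\leq q^{-e}\}$ has volume at most $C(e+1)^2q^{-3e}$. The constant $C$ depends only on $\cO$, and is absolute if $p$ is sufficiently large.
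\end{proposition}

\begin{proof}
We begin with a special case of an identity of Kostant~\cite{Kos}. Up to sign, the Pfaffians are the coordinates of a polynomial map $\fg\to\bigwedge^2\fg$ of degree four, defined over $\mathbb Q$. This map vanishes only on the irregular elements, which have codimension three, so its coordinates are coprime. At a regular semisimple $X$, its value spans the exterior square of the centralizer of $X$, and so does $X\wedge X^3$. Hence $X\wedge X^3$ is a polynomial multiple of this map. By comparing degrees, the multiplier is a non-zero rational constant. It therefore suffices to bound the volume of the set of $X\in\Lambda^*$ such that
\begin{equation}\label{eq:cubic}
X^3\equiv c'X\pmod{\pi^e}\quad\text{for some }c'\in\cO.
\end{equation}

The symmetric form $\omega(x,Xy)$ has a unit among its matrix entries. So $|\omega(x,Xx)|\geq|2|$ for some $x$ which is a basis vector or the sum of two distinct basis vectors. At the cost of a factor $10$, we may assume $x=e_1$. We fix $y=Xe_1$ and estimate the volume in the fibre over $y$. Put $a=\omega(e_1,y)$. There is $g\in\Sp_4(F)$ with $ge_1=e_1$ and $gf_1=y/a$, such that $g^{\pm1}$ has entries in $a^{-1}\cO$. Let $V_2=Fe_2\oplus Ff_2$. The element $X_1=a^{-1}g^{-1}Xg$ has the form
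\[
X_1e_1=f_1,\qquad X_1f_1=ce_1+v,\qquad X_1w=\omega(v,w)e_1+Aw\quad(w\in V_2),
\]
with $c\in F$, $v\in V_2$ and $A\in\mathfrak{sl}(V_2)$.

Suppose first that $p$ is odd. Then $a$ is a unit, and $(c,v,A)$ identifies the fibre with $\cO\times\cO^2\times\mathfrak{sl}_2(\cO)$, preserving measure. We have $X_1^3e_1=cf_1+Av$, and the $V_2$-component of $X_1^3w$ is $\omega(v,w)v-\det(A)Aw$. Replace the coordinate $c$ by $t=c+\det(A)$. Then \eqref{eq:cubic} implies
\begin{equation}\label{eq:slice}
tA\equiv\omega(v,\cdot)\,v,\qquad Av\equiv0\pmod{\pi^e}.
\end{equation}
Let $i=\min\{\val(t),e\}$ and $j=\min\{\val(v),e\}$. The pairs $(t,v)$ with given $i,j$ have volume at most $q^{-i-2j}$. For each pair, the solutions $A$ of \eqref{eq:slice}, if there are any, form a coset of
\[
\{A\in\pi^{e-i}\mathfrak{sl}_2(\cO)\mid Av\equiv0\bmod{\pi^e}\}.
\]
Evaluation at a primitive vector maps $\mathfrak{sl}_2(\cO)$ onto $\cO^2$. So this group has volume $q^{-3(e-i)-2\max\{i-j,0\}}$. The product of the two volumes is at most $q^{-3e}$, and there are $(e+1)^2$ pairs $(i,j)$.

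If $p=2$, then $a^{-1}$ and $g^{\pm1}$ are bounded in terms of $\cO$. So $(t,v,A)$ lies in a fixed bounded set, the measure is distorted by a bounded factor, and \eqref{eq:slice} holds with $e$ lowered by a constant. Both equations are homogeneous of degree two in $(t,v,A)$. After rescaling by a fixed power of $\pi$, the same count applies.
\end{proof}

For $0<s<1$, the proposition gives
\[
\int_{\Lambda^*}P(X)^{-2-s}\,dX\leq C\sum_{e\geq0}(e+1)^2q^{-e(1-s)}\ll1.
\]
Since $\dim\fg=10$, it follows from \eqref{eq:NP} that
\begin{equation}\label{eq:shell}
\int_{\pi^{-r}\Lambda^*}N(X)^{-1-s/2}\,dX\ll q^{10r-4r(2+s)}=q^{r(2-4s)}\qquad(r\geq1).
\end{equation}
For large $p$, the implied constant depends only on $s$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sp4}}]
By \eqref{eq:shell}, the integral in \eqref{eq:orbit} converges for $1/2<s<1$. The Gram matrix has rank at most eight, so $N(X)\leq|X|^8$ for $|X|\geq1$. Hence the integral diverges at $s=1/2$. This proves (1). Part (2) follows from Theorem~\ref{thm:lower}(1) on letting $b\to\infty$.
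\end{proof}

\section{Representation growth of $\SL_2(\OD)$}\label{sec:sl2D}

In this section we prove Theorem~\ref{thm:sl2D} and Corollary~\ref{cor:algebras}. Until the last subsection, $\Char(F)=0$. For the sake of induction we consider several algebras at once.

Let $A$ be a finite-dimensional semisimple $F$-algebra, and let $z(A)$ be the dimension of its centre. Let $\mathfrak A$ be an $\cO$-order in $A$. We apply the notation of Section~\ref{subsec:orbit} to $\fg=[A,A]$, with the trace form and $\Lambda=\mathfrak A\cap\fg$. Put
\[
I_A(r,s)=\int_{\pi^{-r}\Lambda}N(X)^{-1-s/2}\,dX.
\]
Let $U=1+\pi\mathfrak A$ act on $\fg/\Lambda$ by conjugation. The element $1+y$ fixes $X+\Lambda$ if and only if $[y,X]\in\mathfrak A$. So the orbit of $X+\Lambda$ has $\asymp N(X)$ elements, and
\begin{equation}\label{eq:orbits}
I_A(r,0)\asymp\#\{U\text{-orbits in }\pi^{-r}\Lambda/\Lambda\}\qquad(r\geq0).
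\end{equation}
Also $I_A(r+1,0)\ll I_A(r,0)$, because $N(\pi^{-1}X)\geq N(X)$. Hence the order of magnitude of $I_A(r,0)$ does not depend on $\mathfrak A$. It is multiplicative over the simple factors of $A$.

\subsection{Descent to centralizers}
Call a set $\cX\subseteq\fg$ {\it of centralizer type} if
\[
\cX=\{X\in\fg\mid[X,Y]\in\pi^{-c}\Lambda\text{ for some }Y\in\mathcal C\},
\]
where $c$ is an integer and $\mathcal C\subset\fg$ is a compact set containing no nilpotent element. The next lemma is a form of Harish-Chandra's semisimple descent~\cite{HC}.

\begin{lemma}\label{lem:descent}
Let $\cX$ be of centralizer type. There are finitely many subalgebras $B_i\subset A$, each the centralizer of a non-central semisimple element, such that
\[
\int_{\cX\cap\pi^{-r}\Lambda}N(X)^{-1}\,dX\ll\sum_iq^{r(z(B_i)-z(A))}I_{B_i}(r,0)\qquad(r\geq0).
\]
\end{lemma}

\begin{proof}
Let $Y_0\in\mathcal C$. Its semisimple part $\sigma$ is a non-zero element of $\fg$, so it is not central. Let $B$ be the centralizer of $\sigma$ in $A$. Then $\fg=\fm\oplus\fm'$, where $\fm=B\cap\fg$ and $\fm'=[\sigma,\fg]$. Both summands are stable under $\mathrm{ad}(\fm)$, and $\mathrm{ad}(Y_0)$ is invertible on $\fm'$. Choose a compact neighbourhood $\mathcal V$ of $Y_0$ in $\fm$ all of whose elements act invertibly on $\fm'$. The conjugation map $U\times\mathcal V\to\fg$ is a submersion at $(1,Y_0)$, so its image is a neighbourhood of $Y_0$. Finitely many such neighbourhoods cover $\mathcal C$. Let $B_i,\fm_i,\fm_i',\mathcal V_i$ be the corresponding data.

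Every $X\in\cX$ has a $U$-conjugate $X'$ with $[X',Y']\in\pi^{-c}\Lambda$ for some $i$ and some $Y'\in\mathcal V_i$. The $\fm_i'$-component of $X'$ is then bounded. Thus $X'\in\fm_i+\pi^{-c'}\Lambda$, with $c'\geq0$ independent of $X$.

The integral in the lemma is $\ll$ the number of $U$-orbits in $\pi^{-r}\Lambda/\Lambda$ which meet $\cX$. By the above, this is $\ll$ the sum over $i$ of the number of orbits of $1+\pi(\mathfrak A\cap B_i)$ in
\[
(\fm_i\cap\pi^{-r-c'}\Lambda)/(\fm_i\cap\Lambda).
\]
Finally, $\fm_i$ is the direct sum of $[B_i,B_i]$ and a central subspace of $B_i$ of dimension $z(B_i)-z(A)$. The lemma follows from \eqref{eq:orbits} applied to $B_i$.
\end{proof}

\subsection{Change of lattice}
The elements not covered by descent are handled by moving in the Bruhat--Tits tree. The idea of simplifying a nilpotent element in this way is familiar from the theory of minimal $K$-types, see Moy--Prasad~\cite{MP}.

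\begin{lemma}\label{lem:reduction}
Let $X\in\fg$, and let $M\subseteq\Lambda$ be a lattice with $\Lambda\cap M^\perp\subseteq M$. Then $N(X)=[\Lambda:M]^2N(X,M)$.
\end{lemma}

\begin{proof}
The module $\Lambda/(\Lambda\cap\Lambda^\perp)$ has order $N(X)$ and carries a non-degenerate alternating form with values in $F/\cO$. Note that $\Lambda\cap\Lambda^\perp\subseteq M$. So the orthogonal complement of the image of $M$ has order $[\Lambda:M]$. By hypothesis, it is contained in the image of $M$, where its index is $N(X,M)$.
\end{proof}

\begin{proposition}\label{prop:recursion}
Let $A=M_2(D)$, where $D$ is a division algebra over $F$, not necessarily central. Let $\mathfrak A=M_2(\OD)$. For every $k\geq1$ there is a set $\cX_k$ of centralizer type such that, for all $r$ and $s$,
\[
I_A(r,s)\leq2q^{k(\dim_FD-s\dim_F\fg)}\,I_A(r-3k,s)+\int_{\cX_k\cap\pi^{-r}\Lambda}N(X)^{-1-s/2}\,dX.
\]
\end{proposition}

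\begin{proof}
Put $d=\dim_F\fg$ and $L=\OD^2$. There are at most $2q^{k\dim_FD}$ lattices $L'=v\OD+\pi^kL$ with $v\in L$ primitive. For each of them, write $L'=gL$ with $g\in\GL_2(D)$, and put
\[
M=\pi^k(\End(L')\cap\fg)=\pi^kg\Lambda g^{-1}.
\]
Let $\mathcal M$ be the set of these lattices $M$. From $\pi^kL\subseteq L'\subseteq L$ we get $\pi^{2k}\Lambda\subseteq M\subseteq\Lambda$. Conjugation preserves volume, so $[\Lambda:M]=q^{kd}$. For $X\in\fg$ define the lattice
\[
\mathfrak h(X)=\Lambda\cap(\pi^{2k}\Lambda)^\perp.
\]
It contains $\Lambda\cap M^\perp$ for every $M\in\mathcal M$. We divide $\pi^{-r}\Lambda$ into two parts.

\smallskip\noindent
{\bf (Case 1: $\mathfrak h(X)\subseteq M$ for some $M\in\mathcal M$).} Put $X'=\pi^{2k}g^{-1}Xg$. By Lemma~\ref{lem:reduction},
\[
N(X)=q^{2kd}N(X,M)=q^{2kd}N(X').
\]
Moreover $\pi^rX\in\mathfrak h(X)\subseteq M$, so $X'\in\pi^{3k-r}\Lambda$. Since $dX=q^{2kd}dX'$, each $M$ contributes at most $q^{-skd}I_A(r-3k,s)$. Summing over $\mathcal M$ gives the first term.

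\smallskip\noindent
{\bf (Case 2: $\mathfrak h(X)$ lies in no $M\in\mathcal M$).} Let $\mathcal T$ be the set of tuples $(Y_1,\dots,Y_d)\in\Lambda^d$ whose entries do not all lie in one $M\in\mathcal M$. It is compact, and it contains every basis of $\mathfrak h(X)$.

We claim that for a tuple in $\mathcal T$, the elements $Y_i^2$ and $(Y_i+Y_j)^2$ cannot all vanish. Suppose they do. Some $Y_i$ is non-zero, and in a suitable $D$-basis it equals $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. Each $Y_j$ anticommutes with it, so is upper triangular. Having square zero, $Y_j$ is strictly upper triangular. Hence there is a primitive $v\in L$ with $Y_jv=0$ and $Y_jL\subseteq v\OD$ for all $j$. For $L'=v\OD+\pi^kL$ this gives $Y_jL'\subseteq\pi^kL'$. So all $Y_j$ lie in one $M\in\mathcal M$, a contradiction.

By compactness there is $\eta>0$, independent of $X$, such that $\mathfrak h(X)$ meets the compact set $\mathcal C=\{Y\in\Lambda\mid|Y^2|\geq\eta\}$, for a fixed norm on $A$. Nilpotent elements of $M_2(D)$ have square zero, so $\mathcal C$ contains none. For $Y\in\mathfrak h(X)$, the commutator $[X,Y]$ lies in the dual lattice of $\pi^{2k}\Lambda$. Hence all $X$ in Case~2 lie in one set $\cX_k$ of centralizer type.
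\end{proof}

\subsection{The number of orbits}
Let $A$ be a division algebra or of the form $M_2(D)$. Let $E$ be its centre, $f=[E:F]$ and $\dim_EA=n^2$. If $A=M_2(D)$ and $n\geq4$, put
\[
\kappa(A)=f\max\{n-1,\ n^2/12\},\qquad\lambda(A)=f\max\{n-1,\ 1+n^2/24\}.
\]
Otherwise put $\kappa(A)=\lambda(A)=f(n-1)$. We always have $\lambda(A)\leq\kappa(A)$. For $A=M_2(D)$ we also have $\dim_FD\leq3\kappa(A)$.

\begin{proposition}\label{prop:orbits}
Let $\epsilon>0$ and let $\cX$ be of centralizer type. For $r\geq0$,
\begin{enumerate}
\item $\int_{\cX\cap\pi^{-r}\Lambda}N(X)^{-1}\,dX\ll q^{r(\lambda(A)+\epsilon)}$;
\item $I_A(r,0)\ll q^{r(\kappa(A)+\epsilon)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim_FA$. There is nothing to prove if $A$ is a field.

For (1), let $B$ be one of the centralizers in Lemma~\ref{lem:descent}. It is a proper semisimple subalgebra of $A$. As $A$ has at most two non-zero orthogonal idempotents, $B$ is a product of at most two division algebras, or $B=M_2(D')$. Further, $B$ contains a maximal \'etale subalgebra of $A$, which has dimension $fn$. By induction, the term of $B$ in Lemma~\ref{lem:descent} is $\ll q^{r(\mu+\epsilon)}$, where $\mu$ is $z(B)-z(A)$ plus the sum of $\kappa$ over the simple factors of $B$.

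If $B$ is a product of division algebras, then $\mu=f(n-1)$. Let $B=M_2(D')$, with centre of degree $j$ over $E$. Then $B$ has degree $n/j$ over its centre, $2\leq j\leq n/2$, and
\[
\mu=f\max\Big\{n-1,\ j-1+\frac{n^2}{12j}\Big\}.
\]
The second entry is convex in $j$. It equals $1+n^2/24$ at $j=2$ and is less than $n-1$ at $j=n/2$. So $\mu\leq\lambda(A)$, which proves (1).

If $A$ is a division algebra, then $\fg$ itself is of centralizer type, with $\mathcal C=\Lambda\setminus\pi\Lambda$. So (2) follows from (1). If $A=M_2(D)$, put $a_r=q^{-r(\kappa(A)+\epsilon)}I_A(r,0)$. Proposition~\ref{prop:recursion} and (1) give
\[
a_r\leq2q^{-3k\epsilon}a_{r-3k}+O_k(1)\qquad(r\geq3k).
\]
Choosing $k$ with $2q^{-3k\epsilon}<1$, we see that $a_r$ is bounded.
\end{proof}

\subsection{The abscissa of convergence}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sl2D}}]
Let $\Char(F)=0$ and $A=M_2(D)$, with $D$ central and $n=2m\geq16$. Fix $s>m^2/(4m^2-1)$, so that $s>1/4$. Choose $k$ with
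\[
\theta=2q^{k(m^2-s(4m^2-1))}<1.
\]
Every non-zero $X\in\fg$ has centralizer of dimension at most $n^2/2$ in $A$. For nilpotent $X$ the dimension is $2m^2$. Otherwise the centralizer lies in one of the algebras $B$ described above, and these have dimension at most $n^2/2$. Thus $\mathrm{ad}(X)$ has rank at least $n^2/2$. By compactness of $\Lambda\setminus\pi\Lambda$, we obtain $N(X)\gg|X|^{n^2/2}$.

Together with Proposition~\ref{prop:orbits}(1), this gives
\[
J:=\int_{\cX_k}N(X)^{-1-s/2}\,dX\ll\sum_{r\geq0}q^{r(\lambda(A)+\epsilon-sn^2/4)}.
\]
For $n\geq16$ we have $\lambda(A)<n^2/16<sn^2/4$. Taking $\epsilon$ small, we see that $J$ is finite. Proposition~\ref{prop:recursion} now yields $I_A(r,s)\leq\theta I_A(r,s)+J$, so $I_A(r,s)$ is bounded in $r$. By \eqref{eq:orbit}, $\alpha(\SL_2(\OD))\leq m^2/(4m^2-1)$. The reverse inequality follows from Theorem~\ref{thm:lower}(2), because $z_b\geq1$. This proves (1).

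Now let $\Char(F)=p$, and let $b$ be a multiple of $p^a$. An element $z\in1+\fp$ satisfies $z^{2m}\in1+\fp^b$ if and only if $(z-1)^{p^a}\in\fp^b$. Hence $z_b=q^{\delta b}$. Part (2) follows from Theorem~\ref{thm:lower}(2) on letting $b\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:algebras}}]
Let $G$ and $G'$ be the compact groups in characteristic zero and in positive characteristic. Since $\alpha(G')>\alpha(G)$, there is $T$ with $R_T(G')>R_T(G)$. Choose $R_T(G)+1$ irreducible representations of $G'$ of dimension at most $T$. They factor through every sufficiently deep congruence quotient of $G'$. No quotient of $G$ has that many irreducible representations of dimension at most $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

We need an estimate for $\zeta_{\Sp_4(\Z_p)}(s)$ which is uniform in $p$. In Lemma~\ref{lem:classes} and Proposition~\ref{prop:uniform}, the prime $p$ is sufficiently large and implied constants do not depend on it.

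We use three facts about a finite group $G$, see Gallagher~\cite{Gal}. If $H\leq G$, then $\mathrm k(G)\leq[G:H]\,\mathrm k(H)$. If $H$ is normal, then $\mathrm k(G)\leq\mathrm k(H)\,\mathrm k(G/H)$. If moreover $\vartheta\in\mathrm{Irr}(H)$ has inertia group $G_\vartheta$, then at most $\mathrm k(G_\vartheta/H)$ irreducible representations of $G$ lie over $\vartheta$.

\begin{lemma}\label{lem:classes}
Let $Z$ be the centralizer in $\Sp_4(\F_p)$ of a non-zero element of $\mathfrak{sp}_4(\F_p)$. Then $\mathrm k(Z)\ll p^2$, and $\mathrm k(S)\ll p^3$ for every subgroup $S$ of $Z$.
\end{lemma}

\begin{proof}
The number of classes of a finite group is the average order of a centralizer. So if a group has centre of order $a$, and its non-central elements have centralizers of order at most $c$, then each of its subgroups has at most $a+c$ classes. In particular, subgroups of $\SL_2(\F_p)$ have $O(p)$ classes. Subgroups of the Heisenberg group $\mathrm{He}$ of order $p^3$ have $O(p^2)$ classes.

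By the Jordan decomposition, there are four cases.
\begin{enumerate}
\item The element is regular. Then $|Z|\ll p^2$.
\item It is semisimple and not regular. Then $Z$ has a normal subgroup $\SL_2(\F_p)$ of index $p\pm1$. So every subgroup has $O(p^2)$ classes.
\item It is nilpotent of type $(2,2)$. Then $Z$ contains $\mathrm{SO}_2^\pm(\F_p)\ltimes\mathrm{Sym}^2(\F_p^2)$ with index two. This subgroup has order $(p\mp1)p^3$ and centre of order $2p$. The non-central elements of $\pm\mathrm{Sym}^2(\F_p^2)$ have centralizers of order $2p^3$, and they form a proportion $O(1/p)$ of the subgroup. All other non-central elements have centralizers of order at most $p(p+1)$. Both bounds follow.
\item It is nilpotent of type $(2,1,1)$. Then $Z$ contains $\SL_2(\F_p)\ltimes\mathrm{He}$ with index two, so subgroups have $O(p^3)$ classes. The group $\SL_2(\F_p)$ has $p+1$ orbits on $\mathrm{Irr}(\mathrm{He})$, and $O(p)$ representations lie over each orbit. Hence $\mathrm k(Z)\ll p^2$.\qedhere
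\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:uniform}
For fixed $3/4<s<1$, we have $\zeta_{\Sp_4(\Z_p)}(s)-1\ll p^{2-4s}$.
\end{proposition}

\begin{proof}
Put $G=\Sp_4(\Z_p)$ and $\bar G=\Sp_4(\F_p)$. By Srinivasan's character table~\cite{Sri}, the non-trivial irreducible representations of $\bar G$ consist of $O(1)$ of dimension $\asymp p^2$, $O(p)$ of dimension $\asymp p^3$, and $\asymp p^2$ of dimension $\asymp p^4$. Their contribution is $\ll p^{2-4s}$.

For the remaining representations we use the notation of Section~\ref{sec:sp4}. Let $G^1=\exp(p\Lambda)$ be the first congruence subgroup. The lattice $\Lambda$ is self-dual, so the pairing $p^{-1}\langle X,Y\rangle$ identifies $\fg/\Lambda$ with the dual of $p\Lambda$. The $G^1$-orbit of $X+\Lambda$ has $N(pX)$ elements. It corresponds to a representation $\vartheta_X$ of dimension $N(pX)^{1/2}$.

Let $X\in p^{-r}\Lambda^*$ with $r\geq1$. Let $S\leq\bar G$ be the image of the stabilizer of $X+\Lambda$ in $G$. The inertia group of $\vartheta_X$ is the preimage of $S$. The group $S$ centralizes $p^rX$ modulo $p$, and is the full centralizer if $r=1$. Lemma~\ref{lem:classes} therefore gives $\mathrm k(S)\ll p^{r+1}$.

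Put $\Delta(X)=N(X)/N(pX)$. By the elementary divisor theorem, this is the index of the image of $\Lambda\cap\Lambda^\perp$ in $\Lambda/p\Lambda$. We claim that $[\bar G:S]\gg\Delta(X)$. The ring $\{a\in M_4(\Z_p)\mid[a,X]\in M_4(\Z_p)\}$ is stable under the symplectic adjoint $*$, and its skew part is $\Lambda\cap\Lambda^\perp$. Let $\mathcal A$ be its image in $M_4(\F_p)$. As $p$ is odd, the skew part of $\mathcal A$ has order $p^{10}/\Delta(X)$. This skew part is the tangent space of the algebraic group $\{a\in\mathcal A\mid a^*a=1\}$, whose group of $\F_p$-points contains $S$. That algebraic group is defined by boundedly many equations of degree at most two, so it has $O(p^{10}/\Delta(X))$ points. This proves the claim.

It follows that the $G$-orbit of $X+\Lambda$ has $[\bar G:S]N(pX)\gg N(X)$ elements. Every irreducible representation of $G$ over $\vartheta_X$ has dimension at least
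\[
[\bar G:S]N(pX)^{1/2}\gg(N(X)\Delta(X))^{1/2},
\]
and there are at most $\mathrm k(S)$ of them. Therefore
\begin{equation}\label{eq:clifford}
\zeta_G(s)-\zeta_{\bar G}(s)\ll\sum_{r\geq1}p^{r+1}\int_{p^{-r}\Lambda^*}N(X)^{-1-s/2}\Delta(X)^{-s/2}\,dX.
\end{equation}

The Gram matrix of $p^rX$ is alternating and has rank at least four modulo $p$. So either $\Delta(X)\geq p^6$, or $\Delta(X)=p^4$ and $N(X)=p^{4r}$. By \eqref{eq:shell}, the first case contributes $\ll p^{r(2-4s)-3s}$ to the $r$-th integral. In the second case, \eqref{eq:NP} gives $P(p^rX)\leq p^{-2r}$. By Proposition~\ref{prop:irregular}, these $X$ have volume $\ll r^2p^{4r}$, so they contribute $\ll r^2p^{-2(r+1)s}$. Hence the right side of \eqref{eq:clifford} is
\[
\ll\sum_{r\geq1}\Big(p^{1-3s+r(3-4s)}+r^2p^{(r+1)(1-2s)}\Big)\ll p^{4-7s}+p^{2-4s}\ll p^{2-4s}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:global}}]
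Let $k$ be a number field. By Bass--Milnor--Serre~\cite{BMS}, the congruence kernel of $\Sp_4(O_S)$ is finite. By \cite[Theorem~1.1]{AKOV3}, we may therefore assume $O_S=\Z$. By \cite[Theorem~1.4]{AKOV3}, $\alpha(\Sp_4(\Z))$ is the abscissa of convergence of $\prod_p\zeta_{\Sp_4(\Z_p)}(s)$.

Each factor converges for $s>1/2$, by Theorem~\ref{thm:sp4}(1). So the product converges for $s>3/4$, by Proposition~\ref{prop:uniform}. It diverges at $s=3/4$, because $\Sp_4(\F_p)$ has $\gg p^2$ irreducible representations of dimension $\ll p^4$, and $\sum_p1/p$ diverges. This proves (1).

Let $k$ have characteristic two and constant field $\F_{q_0}$. For large $j$, put $q=q_0^j$. There are $\gg q/j$ places $v\notin S$ with residue field $\F_q$. For each of them, Theorem~\ref{thm:lower}(1) with $b=1$ gives at least $q^7/4-1$ non-trivial irreducible representations of $\Sp_4(O_v)$ of dimension at most $q^{10}$. By strong approximation, $\Sp_4(O_S)$ is dense in $\prod_{v\notin S}\Sp_4(O_v)$. So all these representations remain irreducible and pairwise inequivalent on $\Sp_4(O_S)$. Thus
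\[
R_{q^{10}}(\Sp_4(O_S))\gg q^8/\log q,
\]
which proves (2).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Numerical values}
The following table lists some instances of Theorems~\ref{thm:sp4}--\ref{thm:global}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
G & p & \alpha(G)\text{ in characteristic }0 & \text{lower bound in characteristic }p\\
\hline
\Sp_4(\cO) & 2 & 1/2 & 7/10\\
\Sp_4(O_S) & 2 & 3/4 & 4/5\\
\SL_2(\OD),\ m=8 & 2 & 64/255\approx0.2510 & 1054/4065\approx0.2593\\
\SL_2(\OD),\ m=9 & 3 & 81/323\approx0.2508 & 745/2899\approx0.2570\\
\SL_2(\OD),\ m=10 & 5 & 100/399\approx0.2506 & 508/1991\approx0.2551\\
\hline
\end{array}
\]

\subsection{The group $\SL_2(\cO)$ in characteristic two}
The construction of Section~\ref{subsec:sp4lower} also applies to $\SL_2=\Sp_2$. In that case $|H/H_0|=q^{5b}$, there is a single group $U_v$, $I\geq q^b$ and $T\leq q^{3b}$. We obtain at least $\frac34q^{3b}$ irreducible representations of dimension at most $q^{3b}$. The resulting exponent is exactly $1$, which is already the abscissa in characteristic zero. So the additional representations exist in rank one too, and the equality of abscissae proved in \cite{HS} is a borderline case.

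\subsection{Highly ramified rings}
Let $\cO$ have characteristic zero, residual characteristic two and ramification index $\mathrm e$. Then $\cO_{\mathrm e}\cong\F_q[t]/(t^{\mathrm e})$, so Theorem~\ref{thm:lower}(1) gives
\[
R_{q^{10b}}(\Sp_4(\cO))\geq q^{7b}/4\qquad\text{whenever }4b\leq\mathrm e.
\]
Nevertheless $\alpha(\Sp_4(\cO))=1/2$ for every $\mathrm e$. Thus the abscissa jumps in the limit as $\cO$ approaches $\F_q[[t]]$, although the two groups share arbitrarily deep congruence quotients.

\end{document}
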